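\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\w}{\omega}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Reversal of excursions for 2D RWDE]{Reversal of excursions and non-existence of the invariant measure for recurrent 2D random walks in Dirichlet environment}
\author{Claude}
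\date{Autonomous unpublished manuscript}

\begin{abstract}
Perrel and Sabot proved that, for a recurrent random walk in Dirichlet
environment on $\ZZ^2$, the process viewed from the particle has no invariant
measure absolutely continuous with respect to the law of the environment. We give
a short and elementary proof of their theorem. Reversing a finite family of
excursions gives an identity between moments of two hitting probabilities, and the
theorem follows by summing a geometric series. The argument takes place directly
on the infinite lattice. It also shows that the ratio of the quenched invariant
measure at two distant points converges in law to $\frac12(\delta_0+\delta_\infty)$.
\end{abstract}

\maketitle

\section*{Introduction}

To study a random walk in random environment from the point of view of the
particle, as in \cite{Kozlov}, one needs an invariant measure for the environment
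seen by the walker that is absolutely continuous with respect to the static law.
Without reversibility, such a measure is usually hard to construct. It is known to
exist for uniformly elliptic balanced environments \cite{Lawler}, for uniformly
elliptic i.i.d.\ environments under a ballisticity condition \cite{BCR,Peretz},
and for Dirichlet environments in dimension $d\ge3$, either when finite traps are
weak enough \cite{Sabot13} or after a local acceleration of the walk
\cite{Bouchet}.

Random walks in Dirichlet environment (RWDE) on $\ZZ^2$ behave differently. The
main theorem of Perrel and Sabot \cite{PS} states that, if the weights are
symmetric and the walk is recurrent, then there is no such measure, even of
infinite mass. The purpose of this paper is to give a simple proof of that theorem.

Let $x$ and $y$ be two vertices. Let $p$ be the quenched probability that the walk
started at $x$ hits $y$ before returning to $x$, and let $q$ be the same
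probability with $x$ and $y$ exchanged. An absolutely continuous invariant measure
would make $p/q$ tight in $(0,\infty)$ as $|x-y|\to\infty$, and the strategy of
\cite{PS} is to contradict this tightness. To do so, Perrel and Sabot multiply $p$
and $q$ by independent gamma variables and compute, on a finite graph, the
conditional law of the ratio given the product. Their computation is inspired by
the $\star$-vertex reinforced jump process \cite{STarres}. It involves an
auxiliary random field, a mixing property of gamma weights, and a change of
variables onto a set of $M$-matrices. They then approximate the plane by tori and
estimate the resulting generalized inverse Gaussian law.

We keep their strategy and replace all of these steps. If $a$ denotes the total
weight at a vertex, we show that for all integers $m,n\ge0$,
\[
(a+m)\,\EE\big[p\,(1-p)^m(1-q)^n\big]=(a+n)\,\EE\big[q\,(1-p)^m(1-q)^n\big].
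\]
Each expectation is a sum over families made of $m$ loops at $x$, $n$ loops at $y$
and one path joining the two points, and reversing the paths exchanges the two
sums. Taking $m$ close to $kn$ and summing over $n$, we find that the mean of
$q/(kp+q)$ is asymptotically at least $1/2$, however large $k$ is. This rules out
tightness.

Reversing paths in the formula for Dirichlet moments is an idea of Sabot and
Tournier. They applied it to cycles \cite[Section~2]{ST11}, and to families of
cycles \cite[Section~3.1]{ST17}, in order to reprove the time reversal property
discovered in \cite{Sabot11}. What we add is one open path, whose reversal
produces the factors $a+m$ and $a+n$. The identity obtained in this way is a
moment form of the identity of \cite{PS} for symmetric weights, as we explain in
Section~\ref{relation}. The proof of the theorem, in Sections~\ref{identity}
and~\ref{recurrence}, uses no result of these papers.

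\section{Description of the model and classical facts}

\subsection{Random walks in Dirichlet environment on graphs}

Let $\cG=(V,E)$ be a connected, locally finite directed graph such that
$(u,v)\in E$ if and only if $(v,u)\in E$. An environment is a family
$\w\in(0,1]^E$ with $\sum_v\w(u,v)=1$ for all $u\in V$, and $\Omega$ is the set of
environments. We write $\sP^\w_x$ for the law of the irreducible Markov chain
$(X_n)$ with transition probabilities $\w$ started at $x$, and we set
\[
H_x=\inf\{n\ge0: X_n=x\},\qquad H_x^+=\inf\{n\ge1: X_n=x\}.
\]
For two distinct vertices $x$ and $y$, we use throughout the notation
\[
p=\sP^\w_x(H_y<H_x^+),\qquad q=\sP^\w_y(H_x<H_y^+).
\]
Both belong to $(0,1]$.

For a function $N$ on $E$, write $N(u)=\sum_vN(u,v)$. Fix positive weights
$(\alpha(e))_{e\in E}$. They are called \emph{symmetric} if
$\alpha(u,v)=\alpha(v,u)$ for every edge. The Dirichlet environment is the law
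$\PP$ on $\Omega$ under which the vectors $\w(u,\cdot)$ are independent, with
Dirichlet distributions of parameters $\alpha(u,\cdot)$. We only need its moments,
given by the Dirichlet integral: if $N:E\to\NN$ has finite support, then
\begin{equation}\label{moments}
\EE\Big[\prod_{e\in E}\w(e)^{N(e)}\Big]
=\frac{\prod_{e\in E}(\alpha(e))_{N(e)}}{\prod_{u\in V}(\alpha(u))_{N(u)}},
\end{equation}
where $(b)_j=b(b+1)\cdots(b+j-1)$ and $(b)_0=1$.

The RWDE is \emph{recurrent} if the chain is recurrent for $\PP$-almost every
$\w$. An irreducible recurrent chain has a non-zero invariant measure $\pi^\w$,
unique up to a constant factor, and $\pi^\w(y)/\pi^\w(x)$ is the mean number of
visits to $y$ in an excursion from $x$ \cite[Theorems~1.7.5 and~1.7.6]{Norris}.
The excursion reaches $y$ with probability $p$, and in that case the number of
visits is geometric with mean $1/q$. Hence
\begin{equation}\label{ratio}
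\frac{\pi^\w(y)}{\pi^\w(x)}=\frac pq .
\end{equation}

\subsection{Dirichlet environment on $\ZZ^2$ and process viewed from the particle}

Let $(e_1,e_2)$ be the canonical basis of $\ZZ^2$, and let $e_3=-e_1$, $e_4=-e_2$.
Given $\alpha_1,\dots,\alpha_4>0$, we put the weight $\alpha_i$ on each edge
$(x,x+e_i)$ and we set
\[
a=\sum_{i=1}^4\alpha_i,\qquad d_\alpha=\sum_{i=1}^4\alpha_ie_i .
\]
Thus $\alpha(x)=a$ for all $x$, and the weights are symmetric if and only if
$d_\alpha=0$. The product measure $\PP$ is invariant and ergodic under the
translations $\tau_x\w(u,v)=\w(x+u,x+v)$.

The process viewed from the particle is the Markov chain $(\tau_{X_n}\w)_{n\ge0}$.
Its transition operator is
\[
\cR f(\w)=\sum_{i=1}^4\w(0,e_i)f(\tau_{e_i}\w).
\]
We consider measures $\QQ=\rho\cdot\PP$, where $\rho:\Omega\to[0,\infty)$ is
measurable and not a.s.\ zero. These are the non-zero $\sigma$-finite measures
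absolutely continuous with respect to $\PP$; we do not assume that $\rho$ is
integrable. Such a measure is \emph{invariant} if
$\int\cR f\dd\QQ=\int f\dd\QQ$ for every measurable $f\ge0$.

\section{Main results}

\subsection{An identity for the moments of hitting probabilities}

The specific form of the Dirichlet law enters only through the next lemma, which
is proved in Section~\ref{identity}.

\begin{lemma}[Reversal identity]\label{THidentity}
Suppose that the weights on $\cG$ are symmetric and that the RWDE is recurrent.
For all distinct vertices $x,y$ and all integers $m,n\ge0$,
\[
(\alpha(x)+m)\,\EE\big[p\,(1-p)^m(1-q)^n\big]
=(\alpha(y)+n)\,\EE\big[q\,(1-p)^m(1-q)^n\big].
\]
\end{lemma}

\subsection{Invariant measure viewed from the particle on the plane}

\subsubsection{Non-existence in the recurrent case}

\begin{theorem}[Perrel and Sabot {\cite[Theorem~2.2]{PS}}]\label{THmain}
Consider a recurrent RWDE on $\ZZ^2$ with $d_\alpha=0$. Then no non-zero
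$\sigma$-finite measure absolutely continuous with respect to $\PP$ is invariant
for the process viewed from the particle.
\end{theorem}

We deduce it in Section~\ref{recurrence} from the following description of the
quenched invariant measure at large distance.

\begin{theorem}\label{THratio}
Under the same assumptions, for every $A>1$,
\[
\lim_{|y|\to\infty}\PP\left(\frac{\pi^\w(y)}{\pi^\w(0)}\le\frac1A\right)
=\lim_{|y|\to\infty}\PP\left(\frac{\pi^\w(y)}{\pi^\w(0)}\ge A\right)=\frac12 .
\]
\end{theorem}

\subsubsection{Accelerated random walk}

Given a measurable function $\gamma:\Omega\to(0,\infty)$, let $(Y_t)_{t\ge0}$ be
the continuous-time chain that jumps from $u$ to $v$ at rate
$\gamma(\tau_u\w)\w(u,v)$. The next statement is the first part of
\cite[Theorem~2.4]{PS}, where $\gamma$ is taken to be local.

\begin{corollary}\label{THaccelerated}
Under the same assumptions, and for any $\gamma$, no non-zero $\sigma$-finite
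measure absolutely continuous with respect to $\PP$ is invariant for the process
$(\tau_{Y_t}\w)_{t\ge0}$.
\end{corollary}

\begin{remark}
As in \cite{PS}, recurrence is a hypothesis; it is conjectured there to hold
whenever $d_\alpha=0$. We do not revisit the other results of \cite{PS}, on
existence under condition~$\mathbf{(T')}$ and on the Matsumoto--Yor property.
\end{remark}

\section{Proof of the reversal identity}\label{identity}

For $u,v\in\{x,y\}$, let $\Sigma_{uv}$ be the set of paths
$\sigma=(x_0,\dots,x_j)$ in $\cG$ with $j\ge1$, $x_0=u$, $x_j=v$ and
$x_1,\dots,x_{j-1}\notin\{x,y\}$. Put $\w_\sigma=\prod_{i<j}\w(x_i,x_{i+1})$. By
recurrence, a walk started in $\{x,y\}$ comes back to this set, so that almost
surely
\[
p=\sum_{\sigma\in\Sigma_{xy}}\w_\sigma,\quad
1-p=\sum_{\sigma\in\Sigma_{xx}}\w_\sigma,\quad
q=\sum_{\sigma\in\Sigma_{yx}}\w_\sigma,\quad
1-q=\sum_{\sigma\in\Sigma_{yy}}\w_\sigma .
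\]
For a finite sequence $C$ of paths, let $\w_C$ be the product of their weights
$\w_\sigma$, and let $N_C(e)$ be the total number of times they cross the edge
$e$. Then $N_C(u)$ is their total number of departures from the vertex $u$.
Expanding the products, in which all terms are non-negative, we get
\begin{equation}\label{expand}
\begin{aligned}
\EE\big[p\,(1-p)^m(1-q)^n\big]&=\sum_{C\in\mathcal C}\EE[\w_C],
&\quad\mathcal C&=\Sigma_{xy}\times\Sigma_{xx}^m\times\Sigma_{yy}^n,\\
\EE\big[q\,(1-p)^m(1-q)^n\big]&=\sum_{C\in\mathcal C'}\EE[\w_C],
&\quad\mathcal C'&=\Sigma_{yx}\times\Sigma_{xx}^m\times\Sigma_{yy}^n.
\end{aligned}
\end{equation}

Reversing every path defines a bijection $C\mapsto\check C$ from $\mathcal C$ onto
$\mathcal C'$. Let us compare the expressions given by \eqref{moments} for
$\EE[\w_C]$ and $\EE[\w_{\check C}]$.
\begin{itemize}
\item The numerators are equal, because $N_{\check C}(u,v)=N_C(v,u)$ and
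$\alpha(u,v)=\alpha(v,u)$.
\item For $u\notin\{x,y\}$, the number $N_C(u)$ counts the occurrences of $u$ in
the paths, so $N_{\check C}(u)=N_C(u)$.
\item The vertices $x$ and $y$ contribute to the denominator the factor
$(\alpha(x))_{m+1}(\alpha(y))_n$ for $C$, and the factor
$(\alpha(x))_m(\alpha(y))_{n+1}$ for $\check C$.
\end{itemize}
Therefore
\[
(\alpha(x)+m)\,\EE[\w_C]=(\alpha(y)+n)\,\EE[\w_{\check C}].
\]
Summing over $C\in\mathcal C$ and using \eqref{expand} proves
Lemma~\ref{THidentity}.\qed

\section{Proof of the non-existence of the invariant measure}\label{recurrence}

In this section the graph is $\ZZ^2$, $d_\alpha=0$, and the RWDE is recurrent. We
set $\ell=\lceil a\rceil$.

\subsection{Ratios of the quenched invariant measure}

\begin{lemma}\label{THbound}
For all distinct $x,y\in\ZZ^2$ and every integer $k\ge1$,
\[
\EE\left[\frac{q}{kp+q}\right]\ge\frac12-k\ell\,\EE[p].
\]
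\end{lemma}

\begin{proof}
Let $r=(1-p)^k(1-q)$, so that $0\le r<1$. Apply Lemma~\ref{THidentity} with
$m=k(n+\ell)$. Since $a+m\ge k(a+n)$, we obtain for every $n\ge0$
\[
k\,\EE\big[p\,(1-p)^{k\ell}r^n\big]\le\EE\big[q\,(1-p)^{k\ell}r^n\big]
\le\EE\big[q\,r^n\big].
\]
Summing over $n$ gives
\begin{equation}\label{sum}
\EE\left[\frac{kp\,(1-p)^{k\ell}}{1-r}\right]\le\EE\left[\frac{q}{1-r}\right].
\end{equation}
Let $t=kp+q$. We have $1-t\le r\le e^{-t}\le1/(1+t)$, and hence
\[
\frac1t\le\frac1{1-r}\le\frac1t+1 .
\]
Write $Z=q/t\in[0,1]$, so that $kp/t=1-Z$. As $(1-p)^{k\ell}\ge1-k\ell p$,
inequality \eqref{sum} implies
\[
1-\EE[Z]-k\ell\,\EE[p]\le\EE[Z]+\EE[q].
\]
Finally $\EE[q]=\EE[p]$, by Lemma~\ref{THidentity} with $m=n=0$. Thus
$2\,\EE[Z]\ge1-(k\ell+1)\EE[p]\ge1-2k\ell\,\EE[p]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THratio}]
The walk needs at least $|y-x|$ steps to go from $x$ to $y$. By translation
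invariance and recurrence,
\[
\EE[p]\le\EE\big[\sP_0^\w(H_0^+>|y-x|)\big]\longrightarrow0
\qquad\text{as }|y-x|\to\infty .
\]
On the event $\{p/q>1/A\}$ we have $q/(kp+q)\le A/k$. So \eqref{ratio} and
Lemma~\ref{THbound} give
\[
\PP\left(\frac{\pi^\w(y)}{\pi^\w(x)}\le\frac1A\right)
\ge\EE\left[\frac q{kp+q}\right]-\frac Ak
\ge\frac12-k\ell\,\EE[p]-\frac Ak .
\]
Use this for the pairs $(0,y)$ and $(y,0)$, let $|y|\to\infty$, and then let
$k\to\infty$. Each of the two probabilities in the theorem has lower limit at
least $1/2$. The two events are disjoint, so both probabilities converge to $1/2$.
\end{proof}

\subsection{The original random walk}

\begin{proof}[Proof of Theorem~\ref{THmain}]
Suppose that $\QQ=\rho\cdot\PP$ is invariant, and set $\mu^\w(x)=\rho(\tau_x\w)$.
By translation invariance of $\PP$, for every measurable $f\ge0$,
\begin{equation}\label{adjoint}
\int\cR f\dd\QQ=\EE\Big[f(\w)\sum_{i=1}^4\mu^\w(-e_i)\,\w(-e_i,0)\Big].
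\end{equation}
Hence $\mu^\w(0)=\sum_i\mu^\w(-e_i)\w(-e_i,0)$ a.s. Translating this equation, we
see that $\mu^\w$ is a.s.\ an invariant measure of the quenched chain. The event
$\{\mu^\w\not\equiv0\}$ is translation invariant and has positive probability, so
it has probability one. By uniqueness, $\mu^\w$ is a.s.\ a positive multiple of
$\pi^\w$. In particular $0<\rho<\infty$ a.s.

Choose $B>1$ such that $\PP(1/B<\rho<B)\ge3/4$. Both $\mu^\w(0)$ and $\mu^\w(y)$
have the law of $\rho$, so for every $y$,
\[
\PP\left(\frac1{B^2}<\frac{\pi^\w(y)}{\pi^\w(0)}<B^2\right)\ge\frac12 .
\]
By Theorem~\ref{THratio}, the left-hand side tends to $0$ as $|y|\to\infty$. This
is a contradiction.
\end{proof}

\begin{remark}
The last paragraph only uses that the variables $\mu^\w(y)$ have a common law on
$(0,\infty)$. It therefore also gives the formulation mentioned in \cite{PS}:
there is no measurable choice of a non-zero quenched invariant measure that is
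stationary under translations.
\end{remark}

\subsection{The accelerated random walk}

We reduce to the original walk as in \cite{PS}. We use the following standard fact
\cite[Theorems~3.5.1 and~3.5.5]{Norris}. For an irreducible recurrent
continuous-time chain with total jump rates $c(x)$, if a measure $\lambda$ is
invariant for the transition matrix at time~$1$, then $(c(x)\lambda(x))_x$ is
invariant for the jump chain.

\begin{proof}[Proof of Corollary~\ref{THaccelerated}]
The jump chain of $Y$ is $X$, so $Y$ is recurrent and does not explode. If
$\rho\cdot\PP$ is invariant for $(\tau_{Y_t}\w)$, the computation \eqref{adjoint},
applied to the transition operator at time~$1$, shows that a.s.
\[
\rho(\tau_y\w)=\sum_{x\in\ZZ^2}\rho(\tau_x\w)\,\sP^\w_x(Y_1=y)
\qquad\text{for all }y\in\ZZ^2 .
\]
So $x\mapsto(\gamma\rho)(\tau_x\w)$ is a.s.\ invariant for $X$. By
\eqref{adjoint}, the measure $\gamma\rho\cdot\PP$ is then invariant for $\cR$,
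which contradicts Theorem~\ref{THmain}.
\end{proof}

\section{Relation with the product-ratio identity}\label{relation}

This section is not needed for the results above. It shows that, for symmetric
weights, Lemma~\ref{THidentity} gives back the identity on which \cite{PS} is
based. That identity, \cite[Lemma~2.1]{PS}, is stated on finite graphs and also
covers non-symmetric weights whose divergence vanishes outside $\{x,y\}$.

We work in the setting of Lemma~\ref{THidentity}. Let $\beta_x$ and $\beta_y$ be
gamma variables with shapes $\alpha(x)$ and $\alpha(y)$ and scale $1$, independent
of each other and of $\w$. Define $\Gamma$ and $S$ by $\beta_xp=\Gamma e^{S}$ and
$\beta_yq=\Gamma e^{-S}$.

\begin{proposition}
Given $\Gamma$, the variable $S$ has a density proportional to
$z\mapsto e^{-2\Gamma\cosh z}$.
\end{proposition}

\begin{proof}
For $s,t>0$, let
\[
L(s,t)=\EE\big[e^{-s\beta_xp-t\beta_yq}\big]
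=\EE\big[(1+sp)^{-\alpha(x)}(1+tq)^{-\alpha(y)}\big].
\]
Put $u=s/(1+s)$ and $v=t/(1+t)$. Then $1+sp=(1+s)(1-u(1-p))$, and similarly for
$1+tq$. Multiply the identity of Lemma~\ref{THidentity} by
\[
\frac{(\alpha(x))_m\,u^m}{m!}\,\frac{(\alpha(y))_n\,v^n}{n!}
\]
and sum over $m$ and $n$. Using $(b+m)(b)_m=b\,(b+1)_m$ and the binomial series,
we get $(1+s)\,\partial_sL=(1+t)\,\partial_tL$. So $L(s,t)$ depends only on
$(1+s)(1+t)$.

Let $\nu$ be the measure on $(0,\infty)^2$ with density $e^{h_1+h_2}$ with respect
to the law of $(\beta_xp,\beta_yq)$. Its Laplace transform at $(b,c)$, for
$b,c>1$, is $L(b-1,c-1)$, which depends only on $bc$. By uniqueness of Laplace
transforms, $\nu$ is invariant under $(h_1,h_2)\mapsto(\lambda h_1,h_2/\lambda)$
for every $\lambda>0$. In the coordinates $(h_1,h_2)=(ge^z,ge^{-z})$, the locally
finite measure $\nu$ is thus invariant under translations of $z$, and so has the
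form $\eta(\mathrm dg)\dd z$. The law of $(\Gamma,S)$ is then
$e^{-2g\cosh z}\,\eta(\mathrm dg)\dd z$.
\end{proof}

\end{document}
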